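\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prin}[thm]{Principle}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Rationality of Moduli of Branched Double Covers in Genus Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shepherd-Barron proved that the moduli space of curves of genus six is rational. We prove the same for the moduli space of double covers of such curves with $2n>0$ branch points, for every $n\neq 5$. For $n=5$ we obtain stable rationality.
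\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, and let $B\subset C$ be an unordered set of $2n>0$ points. A double cover of $C$ branched along $B$ amounts to a line bundle $\eta$ with
\[\eta^{2}\cong\O_C(B).\]
The triples $(C,\eta,B)$ form an irreducible moduli space $\R_{g,2n}$ of dimension $3g-3+2n$. Forgetting $\eta$ is a map of degree $2^{2g}$, so a parametrization of the pairs $(C,B)$ says little about the birational type of $\R_{g,2n}$.

Take, for instance, two branch points. Bud \cite{Bud} showed that $\R_{g,2}$ is uniruled for $3\le g\le 6$ and of general type for $g\ge16$. We work in the last genus of his uniruled range, and allow any number of branch points.

\begin{thm}\label{main}
The moduli space $\R_{6,2n}$ is rational for every $n\ge1$ with $n\ne5$. The product $\R_{6,10}\times\P^{16}$ is rational.
\end{thm}

We have not been able to decide whether $\R_{6,10}$ itself is rational.

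\subsection{Summary of Parametrizations}
A general curve of genus six lies on the quintic del Pezzo surface $S$, uniquely up to $\Gamma=\on{Aut}(S)\cong\mathfrak S_5$. We write $\omega_C\otimes\eta$ as the cokernel of a map of vector bundles on $S$, using only constructions that respect $\Gamma$.

\subsubsection{Two or four branch points}
When $2n<6$, a general line bundle of degree $2n$ has no sections, and the difficulty is to impose the condition $h^0(\eta^2)>0$ rationally. We use cokernels of maps $\O_S^{r}\to\mc E$, where $\mc E$ is a fixed bundle of rank $r$. A skew-symmetric relation of rank $2r$ among the sections of $\mc E$ then yields a whole Lagrangian Grassmannian of double covers (Principle \ref{principle}). It remains to parametrize the relations. For $n=1$ this is possible because a Pfaffian factors. For $n=2$ it is possible because each relation has a distinguished maximal isotropic subspace.

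\subsubsection{Six or more branch points}
When $2n\ge6$, the space $\R_{6,2n}$ is birational to a Severi--Brauer variety over the universal Picard variety. We treat it according to the class of $\pm n$ modulo $10$. The table lists the variety to which each case is reduced.

\begin{center}
\medskip
\begin{tabular}{l|l}
Value of $n$ & Reduces to\\\hline
$n=1$ & $\P^3/\Gamma$\\
$n=2$ & a binary quadratic and a binary quartic\\
$n\ge4$ even & six, eight or ten unordered points of $S$\\
$n\equiv\pm1$, $n\ge9$ & six $2\times2$ matrices\\
$n\equiv\pm3$ & five unordered lines in $\P^3$\\
$n\equiv5$ & ten $2\times 2$ matrices
\end{tabular}
\medskip
\end{center}

\subsection{Related Work}

\subsubsection{Moduli of double covers}
Besides \cite{Bud}, the closest work is that of Knutsen, Lelli-Chiesa and Verra \cite{KLV}, who give (uni)rational parametrizations of $\R_{g,2}$, $\R_{g,4}$ and $\R_{g,6}$ in low genus. For $g\le9$ and $2n\ge g$, the unirationality of $\R_{g,2n}$ follows from Verra's parametrization of the universal Picard variety \cite{Ver}. We know of no earlier rationality or stable rationality result for the spaces in Theorem \ref{main}. We do not treat \'etale covers, for which see \cite{Don,FV}.

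\subsubsection{Techniques}
The use of $S$ and $\Gamma$ to prove rationality in genus six is due to Shepherd-Barron \cite{SB}. Farkas and Verra \cite{FV} used conic bundles over $S$ to study \'etale covers. The description of self-dual sheaves by Lagrangian degeneracy loci was developed by Eisenbud, Popescu and Walter \cite{EPW}, and Section \ref{sec:roots} is a variant in which base points are allowed. In Section \ref{sec:many} we use Lazarsfeld's bundles \cite{Laz}, and a reduction of quiver representations in the spirit of Schofield \cite{Sch}.

\subsection{Assumptions on the base field}
We work over $\C$. Other fields appear only as function fields.

\section{Preliminary Conventions and Notation}

\subsection{Conventions}
Projective spaces and bundles parametrize lines. We write $\sim$ for birational equivalence. If a linear algebraic group $G$ acts on an irreducible variety $X$, then $X/G$ denotes any variety with function field $\C(X)^G$. By Rosenlicht's theorem, a dominant invariant map $X\dashrightarrow Y$ which separates general orbits gives $X/G\sim Y$.

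\subsection{Quotients}
We use the theorem of Bogomolov and Katsylo \cite{BK,Kat} that every linear representation of $PGL_2$ has a rational quotient. We also use the no-name lemma \cite{BK,CS} in the following form.

\begin{lem}\label{noname}
Let $G$ act generically freely on $Y$. Then every equivariant vector bundle on $Y$ has a basis of invariant rational sections. If $X\to Y$ is such a bundle, its projectivization, or an equivariant torsor under it, and the fibers have dimension $m$, then $X/G\sim Y/G\times\A^m$.
\end{lem}

\begin{lem}\label{twist}
Let $\Gamma=\mathfrak S_5$ act faithfully on $X$. Then $X/\Gamma\times\A^4$ is rational in each of the following cases:
\begin{enumerate}
\item $X$ is rational, and $\Gamma$ acts through a homomorphism $\Gamma\to GL_m$ and a rational action of $GL_m$ on $X$;
\item $X=\Sym^dS$, where $S$ is the quintic del Pezzo surface.
\end{enumerate}
\end{lem}

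\begin{proof}
Let $\Gamma$ act on $\A^4$ by its reflection representation, so that $k=\C(\A^4)^\Gamma$ is purely transcendental. By Lemma \ref{noname}, $X/\Gamma\times\A^4\sim(X\times\A^4)/\Gamma$. The generic fiber of the latter over $\A^4/\Gamma$ is a $k$-form of $X$. In case (1) this form is birationally trivial by Hilbert's Theorem 90. In case (2) it is a symmetric power of a quintic del Pezzo surface over $k$. Such a surface is $k$-rational \cite{SD}, and hence so are its symmetric powers \cite{Mat}.
\end{proof}

\subsection{Severi--Brauer varieties}\label{sec:SB}
We recall three facts over a field $F$; see \cite[Chapter 5]{GS} and \cite[Section 1]{KMRT}.
\begin{enumerate}
\item[(B1)] Consider a Severi--Brauer variety of dimension $N-1$ whose class has index dividing $m$, where $m\mid N$. It is birational to $\Sigma\times\P^{N-m}$, where $\Sigma$ is the Severi--Brauer variety of dimension $m-1$ in the same class.
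\item[(B2)] If $X,X'$ are Severi--Brauer varieties and the class of $X'$ is a multiple of that of $X$, then $X\times X'\sim X\times\P^{\dim X'}$.
\item[(B3)] The form of $\Gr(2,10)$ attached to a central simple algebra of degree $10$ has an $F$-point if and only if the algebra has index at most $2$. In that case it is $F$-rational.
\end{enumerate}
For the last assertion, write the algebra as $M_5(D)$ with $D$ a quaternion algebra. The variety parametrizes $D$-lines in $D^5$, so it contains $D^4=\A^{16}$ as an open set.

\section{Known facts on the quintic del Pezzo surface}

Let $V$ be a $5$-dimensional vector space. On $\Gr(2,V^\vee)$ we have the tautological sequence
\[0\to N\to V\otimes\O\to E\to0,\qquad \on{rk}N=3,\quad\on{rk}E=2.\]
A $4$-dimensional subspace $A\subset\wedge^2V$ defines a linear section $S_A$, consisting of the points $x$ with $A\wedge(\wedge^3N_x)=0$. We call $A$ {\sl smooth} if $S_A$ is a smooth surface. Fix a smooth $A$, and put $S=S_A$ and $H=c_1(E)=-K_S$. Then $H^2=5$ and $c_2(E)=2$. We use the following results.

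\begin{enumerate}
\item[(F1)] The smooth subspaces form a single dense $PGL(V)$-orbit. The stabilizer of $A$ is $\Gamma=\on{Aut}(S)\cong\mathfrak S_5$ \cite{SB,Muk}.
\item[(F2)] If $U\subset|2H|$ is the open set of smooth curves, then $U/\Gamma\to\mc M_6$ is birational \cite{SB}.
\item[(F3)] Let $h_1,\dots,h_5$ be the pullbacks of a line under the five contractions $S\to\P^2$. Then $(\O,E,\O(h_1),\dots,\O(h_5))$ is a full strong exceptional collection, and the $\O(h_i)$ are mutually orthogonal. We have $H^0(E)=V$, and $\on{Hom}(E,\O(h_i))$ is spanned by a surjection \cite{KN}. The group $\Gamma$ permutes the $h_i$ in the standard way.
\item[(F4)] The subspace $\mathfrak{sl}_2\subset\wedge^2\Sym^4\C^2$ has a dense orbit in $\Gr(3,\wedge^2V)$. This is the $SL_2$-model of the quintic del Pezzo threefold \cite{MU}.
\end{enumerate}

The Schur multiplier of $\Gamma$ has order $2$ and $\dim V$ is odd, so we may lift $\Gamma$ to $GL(V)$. It acts faithfully on $\P A^\vee$. Otherwise the alternating group would act trivially on $A$, whereas its faithful $5$-dimensional representations, of types $5$, $4+1$ and $3+1+1$, have at most one invariant in $\wedge^2$.

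\begin{defn}
Let $R_n$ be the variety of triples $(C,\eta,B)$, where $C\in U$, $\eta\in\on{Pic}^n(C)$, and $B\in|\eta^2|$ is any effective divisor.
\end{defn}

The fiber of $R_n$ over $C$ is the pullback of the squaring map $\on{Pic}^n(C)\to\on{Pic}^{2n}(C)$ along the Abel map $\Sym^{2n}C\to\on{Pic}^{2n}(C)$. It is connected, because the Abel map is surjective on fundamental groups. So $R_n$ is smooth and irreducible of dimension $15+2n$. By (F2),
\[R_n/\Gamma\sim\R_{6,2n}.\]

\section{Square roots from skew forms}\label{sec:roots}

\subsection{Framework}
In this section $\mc E$ is a vector bundle of rank $r$ on $S$ with
\begin{equation}\label{hyp}
\det\mc E=\O(2H),\qquad c_2(\mc E)=10-n,\qquad H^0(\mc E^\vee)=H^1(\mc E^\vee)=0.
\end{equation}
Put $W=H^0(\mc E)$. A {\sl relation} is an element of
\[\mathsf{Rel}=\ker\big(\wedge^2W\to H^0(\wedge^2\mc E)\big).\]
Equivalently, it is a skew form on $W^\vee$ which vanishes on the image of every fiber $\mc E_x^\vee$.

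For the next two lemmas, let $\Phi\subset W$ be an $r$-dimensional subspace whose determinant defines a smooth curve $C\in U$. Consider the sequence
\[0\to\Phi\otimes\O_S\xrightarrow{\ \phi\ }\mc E\to M\to0.\]
As $C$ is smooth, $\phi$ has corank one along $C$, and $M$ is a line bundle on $C$. Put $\eta=M(-H)$.

\begin{lem}\label{recover}
The bundle $\eta$ has degree $n$, and $(C,\eta)$ determines $\Phi$ up to $\on{Aut}(\mc E)$.
\end{lem}

\begin{proof}
We have $\deg M-C^2/2=\on{ch}_2(M)=\on{ch}_2(\mc E)=n$. Since $C^2=20$ and $H\cdot C=10$, this gives $\deg\eta=n$. By \eqref{hyp}, a map between two such cokernels lifts uniquely to an endomorphism of $\mc E$. An isomorphism therefore lifts to an automorphism carrying one subspace to the other.
\end{proof}

\begin{lem}\label{section}
There is a natural injective linear map $\mathsf{Rel}\cap(\Phi\wedge W)\to H^0(C,\eta^2)$.
\end{lem}

\begin{proof}
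Let $\omega$ lie in the source, and let $\bar\omega$ be its image in
\[(\Phi\wedge W)/\wedge^2\Phi=\Phi\otimes(W/\Phi)\subset\Phi\otimes H^0(M).\]
The space $\wedge^2\Phi$ contains no nonzero relation, because $\phi$ is generically an isomorphism. So $\omega\mapsto\bar\omega$ is injective.

Let $I\subset\mc E|_C$ be the image of $\phi|_C$. Then $(\wedge^2\mc E|_C)/\wedge^2I=I\otimes M$, and the image of $\omega$ in this quotient is $(\phi\otimes1)(\bar\omega)$. It vanishes since $\omega$ is a relation. So $\bar\omega$ is a section of $\ker(\phi|_C)\otimes M$. Taking determinants gives $\ker(\phi|_C)\cong M(-2H)$, and so this line bundle is $\eta^2$.
\end{proof}

\subsection{Good relations}
Let $\omega$ be a relation of rank $2r$, with radical $Z\subset W^\vee$. Then $W^\vee/Z$ is a symplectic space of dimension $2r$. A Lagrangian $L\subset W^\vee/Z$ has an $r$-dimensional annihilator $\Phi_L\subset W$, and $\omega\in\Phi_L\wedge W$.

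\begin{defn}
The {\sl base scheme} of $\omega$ is the zero scheme in $\P(\mc E^\vee)$ of the map $\O(-1)\to(W^\vee/Z)\otimes\O$. A relation is {\sl good} if it has rank $2r$ and its base scheme is finite and reduced.
\end{defn}

Being good is an open condition in families of relations of rank $2r$.

\begin{lem}\label{smooth}
If $\omega$ is good and $L$ is general, then the determinant of $\Phi_L$ defines a smooth curve.
\end{lem}

\begin{proof}
Let $S^\circ$ be the complement of the image of the base scheme. For $x\in S^\circ$ the fiber $\mc E_x^\vee$ embeds in $W^\vee/Z$ as a Lagrangian, so $S^\circ$ maps to the Lagrangian Grassmannian. On $S^\circ$, our curve is the preimage of the divisor of Lagrangians meeting $L$. This divisor is locally given by a generic symmetric determinant, so its singular locus has codimension $3$ in the Lagrangian Grassmannian. By Kleiman's transversality theorem, the curve is smooth on $S^\circ$.

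Let $x$ be one of the finitely many remaining points. The kernel of $\mc E_x^\vee\to W^\vee/Z$ is a line, since the base scheme is finite. Choose a local frame of $\mc E^\vee$ whose images $s_1,\dots,s_r$ in $W^\vee/Z$ satisfy $s_r(x)=0$, and let $I_x$ be the span of the other $s_i(x)$. Let $a$ be the derivative of $s_r$ along a nonzero tangent vector at $x$. Then $a\notin I_x$, for otherwise the base scheme would have a nonzero tangent vector. Differentiating $\omega(s_i,s_r)=0$ shows that $I_x+\C a$ is Lagrangian. A general $L$ is transverse to it, and then the determinant of $\mc E^\vee\to(W^\vee/Z)/L$ has nonzero derivative at $x$.
\end{proof}

\begin{prin}\label{principle}
A good relation $\omega$ and a general Lagrangian $L$ determine a point of $R_n$. Two such pairs determine the same point if and only if they differ by an automorphism of $\mc E$ and a rescaling of $\omega$.
\end{prin}

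\begin{proof}
Lemmas \ref{smooth} and \ref{recover} give $(C,\eta)$, and we let $B$ be the divisor of the section in Lemma \ref{section}. The pair $(C,\eta)$ determines $\Phi_L$ up to $\on{Aut}(\mc E)$. Once $\Phi_L$ is fixed, $B$ determines $\omega$ up to a scalar, by Lemma \ref{section}.
\end{proof}

The construction is algebraic in families. Recall also that the Lagrangians transverse to a given one form an affine space of dimension $\binom{r+1}{2}$. So an equivariant choice of one Lagrangian for each relation allows us to apply Lemma \ref{noname}.

\section{Parametrization I: Two branch points}\label{sec:two}

\subsection{Framework}
Let $P$ be a $2$-dimensional vector space, and take $\mc E=P\otimes E$. Then $c_2(\mc E)=9$, so \eqref{hyp} holds with $r=4$ and $n=1$. We have $W=P\otimes V$ and $\on{Aut}(\mc E)=GL(P)$. Since $A$ maps to zero in $H^0(\det E)$,
\[\Sym^2P\otimes A\subset\mathsf{Rel}.\]
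We view $\omega\in\Sym^2P\otimes A$ as a map $g:\Sym^2P^\vee\to A$, and denote its image by $A'$.

\begin{defn}
Let $Y\subset\P(\Sym^2P\otimes A)$ be the locus where $A'$ is $3$-dimensional and lies in the dense orbit of \textup{(F4)}, and where the Pfaffian of $\omega\in\wedge^2W$ vanishes.
\end{defn}

Such an $A'$ contains no nonzero decomposable element, since $\Gr(2,V)$ has codimension $3$ in $\P(\wedge^2V)$.

\begin{lem}\label{Y}
The variety $Y$ is irreducible of dimension $10$, and its points have rank $8$. The group $PGL(P)\times\Gamma$ acts generically freely on $Y$, with quotient birational to $\P A^\vee/\Gamma\times\A^4$.
\end{lem}

\begin{proof}
Fix $A'$. By (F4) we may take $V=\Sym^4\C^2$ and $A'=\mathfrak{sl}_2$. In orthonormal bases $g$ is a $3\times3$ matrix, and the Pfaffian is an $SO_3\times SO_3$-invariant quintic in its entries. The ring of invariants is generated by $\on{tr}(gg^t)$, $\det g$ and $\on{tr}((gg^t)^2)$. Hence
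\[\on{Pf}(\omega)=c\cdot\det(g)\cdot\on{tr}(gg^t).\]
For $g=1$, the invariant forms on $P$ and $V$ turn $\omega$ into the mixed Casimir operator on $\C^2\otimes\Sym^4\C^2$. This acts on the two irreducible summands by nonzero scalars, in the ratio $2:-3$. So $c\ne0$.

The fiber of $Y$ over $A'$ is therefore the part of the smooth quadric $\on{tr}(gg^t)=0$ where $\det g\neq0$. The Pfaffian has nonzero differential there, so $\omega$ has rank $8$.

The group $PGL(P)=SO_3$ acts freely on the classes $[g]$ of invertible matrices, with quotient map $[g]\mapsto[gg^t]\in\P\Sym^2A'$. The trace condition defines a hyperplane in this space, which depends only on $A'$. So $Y/PGL(P)$ is birational to the projectivization of a $\Gamma$-equivariant bundle of rank $5$ on an open subset of $\P A^\vee$. We conclude by Lemma \ref{noname}.
\end{proof}

\begin{lem}\label{good1}
Let $\omega\in Y$. Every nonzero $\xi$ in its radical $Z\subset\on{Hom}(P,V^\vee)$ is injective. If $\omega$ is general, it is good.
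\end{lem}

\begin{proof}
Suppose $\xi=p\otimes u$, with $p\in P^\vee$ and $u\in V^\vee$. Then contraction with $u$ kills the pencil $g(p\cdot P^\vee)\subset A'$. This pencil lies in $\wedge^2(\ker u)$, so it contains a decomposable element. That is a contradiction.

It follows that $\xi\mapsto\wedge^2\xi$ is a base point free system of quadrics on $\P Z=\P^1$. Keep $A'$ and $\omega$ fixed, and replace $A$ by $A'+\C a$ for a general $a\in\wedge^2V$. This is allowed by (F1). Over the locus of injective $\xi$, the map $\P(\mc E^\vee)\to\P W^\vee$ is an embedding, because the point of $S$ is recovered as $\xi(P)$. So the base scheme is a closed subscheme of
\[\{\xi\in\P Z:\langle a,\wedge^2\xi\rangle=0\},\]
which consists of two reduced points. Thus $Y$ contains a good relation, and goodness is open.
\end{proof}

\begin{prop}\label{two}
The space $\R_{6,2}$ is rational.
\end{prop}

\begin{proof}
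Let $X\to Y$ be the bundle of Lagrangians in $W^\vee/Z$. Then $X/PGL(P)$ has dimension $10+10-3=17=\dim R_1$. By Principle \ref{principle},
\[\R_{6,2}\sim X/(PGL(P)\times\Gamma).\]

We construct an equivariant rational section of $X\to Y$. Fix $\omega$, and let $u\in V^\vee$ be general. The kernels of the nonzero elements of $A'$ sweep out at most a surface in $\P V^\vee$, so the contraction $\iota_uA'\subset V$ has dimension $3$. Its annihilator is a $2$-dimensional subspace $Q_u\subset V^\vee$ which contains $u$ and is isotropic for $A'$. Hence $P^\vee\otimes Q_u$ is isotropic for $\omega$. By Lemma \ref{good1}, it meets $Z$ only if $u\in\xi(P)$ for some $\xi\in\P Z$. This again confines $u$ to a surface. So $P^\vee\otimes Q_u$ maps onto a Lagrangian.

By Lemma \ref{noname}, there are five $\Gamma$-equivariant rational maps $Y/PGL(P)\dashrightarrow V^\vee$ which form a basis at a general point. Taking $u$ to be a general linear combination of them gives the section. Lemmas \ref{noname} and \ref{Y} now yield
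\[\R_{6,2}\sim\P A^\vee/\Gamma\times\A^4\times\A^{10},\]
which is rational by Lemma \ref{twist}(1).
\end{proof}

\section{Parametrization II: Four branch points}

\subsection{Framework}
Take $\mc E=\wedge^2N^\vee=N(H)$. Since $c_2(N)=3$, we have $c_2(\mc E)=8$. By (F3) all the cohomology of $N$ vanishes, and by Serre duality so does that of $\mc E^\vee$. So \eqref{hyp} holds with $r=3$ and $n=2$. The bundle $N$ is a mutation of $E$, hence exceptional, so $\on{Aut}(\mc E)=\Gm$.

The bundles $E^\vee$ and $\Sym^2E^\vee$ have no cohomology, the second being Serre dual to the bundle of traceless endomorphisms of $E$. The exact sequence
\[0\to\Sym^2E^\vee\to E^\vee\otimes V^\vee\to\wedge^2V^\vee\otimes\O\to\mc E\to0\]
then gives $W^\vee=\wedge^2V$. Under this identification $\mc E_x^\vee=\wedge^2N_x$.

\subsection{Constructing relations}
For $T\in\on{Hom}(V,\wedge^2V)$, define $d_T:\wedge^2V\to\wedge^3V$ and a skew form $\omega_T$ on $\wedge^2V$, with values in $\wedge^5V$, by
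\[d_T(u\wedge v)=Tu\wedge v-Tv\wedge u,\qquad\omega_T(y,y')=d_Ty\wedge y'-y\wedge d_Ty'.\]

\begin{lem}\label{omegaT}
\leavevmode
\begin{enumerate}
\item The map $T\mapsto\omega_T$ has kernel $\{c\wedge(-):c\in V\}$.
\item If $\on{im}T\subset A$, then $\omega_T$ is a relation on $S_A$.
\item Let $0\ne e\in V$. The forms $\omega_T$ with $Te=0$ are exactly the skew forms for which $e\wedge V$ is isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
By Pieri's rule, $\on{Hom}(V,\wedge^2V)$ is the sum of $V$ and an irreducible representation. If $T=c\wedge(-)$, then $d_Ty=2c\wedge y$ and $\omega_T=0$. The map is not identically zero, as \eqref{block2} below shows. This proves (1).

Any two elements of $\wedge^2N_x$ can be written as $u\wedge v$ and $u\wedge w$ with $u,v,w\in N_x$. The value of $\omega_T$ on them is a multiple of $Tu\wedge u\wedge v\wedge w$. This vanishes for $x\in S_A$, proving (2).

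If $Te=0$, then $d_T(e\wedge u)$ is divisible by $e$, so $e\wedge V$ is isotropic. The space of such $T$ has dimension $40$, and it meets the kernel in (1) in a line. The space of such forms has dimension $45-6=39$. This proves (3).
\end{proof}

From now on we let $A$ vary with $T$, as (F1) permits. Write $V=\C e\oplus V_4$, and choose a basis $v_0,\dots,v_3$ of $V_4$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put
\[\alpha_i^\pm=v_0\wedge v_i\pm v_j\wedge v_k.\]
These span the spaces $\Omega^\pm\subset\wedge^2V_4$ of self-dual and anti-self-dual forms for the metric in which the basis is orthonormal. They satisfy $\Omega^+\wedge\Omega^-=0$. The stabilizer of either space in $GL(V_4)$ is the connected conformal group $CSO_4$, of dimension $7$. So each has a dense orbit in $\Gr(3,\wedge^2V_4)$.

\begin{defn}
Put $\Pi=(e\wedge V)\oplus\Omega^+$. Let $G\subset GL(V)$ be the stabilizer of $\C e$ and $\Pi$, and let
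\[\mc T=\{T\in\on{Hom}(V,\wedge^2V):\ Te=0,\ \omega_T|_\Pi=0\}.\]
\end{defn}

The group $G$ has dimension $12$ and acts linearly on $\mc T$. If $Te=0$, write $T=e\wedge\tau+\sigma$, with $\tau\in\on{End}(V_4)$ and $\sigma\in\on{Hom}(V_4,\wedge^2V_4)$. Let $\tau$ act on $\wedge^2V_4$ as a derivation. For $u\in V_4$ and $y,y'\in\wedge^2V_4$, the definitions give
\begin{align}
\omega_T(e\wedge u,y)&=-e\wedge(\sigma u\wedge y+u\wedge d_\sigma y),\label{block1}\\
\omega_T(y,y')&=e\wedge(\tau y\wedge y'-y\wedge\tau y').\label{block2}
\end{align}
By Lemma \ref{omegaT}(3), these two blocks take arbitrary values. In particular, $\sigma$ corresponds bijectively to the block \eqref{block1}. The isotropy of $\Pi$ imposes $12$ conditions on $\sigma$ and $3$ on $\tau$. Hence
\begin{equation}\label{split}
\mc T=\mc T_\sigma\oplus\mc T_\tau,\qquad\mc T_\sigma\cong V_4^\vee\otimes\Omega^-,\qquad\dim\mc T_\tau=13,
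\end{equation}
equivariantly for $CSO_4$.

\begin{lem}\label{example}
There is a $T\in\mc T$ whose image is a smooth $4$-dimensional subspace, and for which $\on{im}\sigma=\Omega^-$.
\end{lem}

\begin{proof}
Every $4$-dimensional subspace of $\wedge^2V$ contains a nonzero decomposable element. So a general $A$ containing $e\wedge v_0$ is smooth. Its image in $\wedge^2V_4$ is a general $3$-dimensional subspace. This is the space of anti-self-dual forms of a metric in which $v_0$ is not isotropic. After a change of basis of $V_4$, we thus have a smooth subspace
\[A=\langle\, e\wedge v_0,\ \alpha_i^-+e\wedge w_i\ (i=1,2,3)\,\rangle,\qquad w_i\in V_4.\]
Put $(\lambda_1,\lambda_2,\lambda_3)=(1,1,-2)$, and define
\[Te=0,\qquad Tv_0=e\wedge v_0,\qquad Tv_i=\lambda_i(\alpha_i^-+e\wedge w_i)+\ell_i\,e\wedge v_0,\]
with scalars $\ell_i$ to be chosen. Then $\on{im}T=A$ and $\on{im}\sigma=\Omega^-$. We compute
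\[d_\sigma\alpha_i^+=(\lambda_1+\lambda_2+\lambda_3)\,v_0\wedge v_j\wedge v_k=0,\]
so \eqref{block1} vanishes for $y\in\Omega^+$.

The endomorphism sending $v_i$ to $v_0$ and the other basis vectors to zero sends $(\alpha_i^+,\alpha_j^+,\alpha_k^+)$ to $(0,\,-v_0\wedge v_k,\,v_0\wedge v_j)$. By \eqref{block2}, the scalar $\ell_i$ therefore contributes $-2\ell_i\,e\wedge v_0\wedge v_1\wedge v_2\wedge v_3$ to $\omega_T(\alpha_j^+,\alpha_k^+)$, and nothing to the other two pairings. So we can choose the $\ell_i$ to make $\Omega^+$ isotropic.
\end{proof}

\begin{lem}\label{good2}
Let $T\in\mc T$ be general. Then $A=\on{im}T$ is smooth, and $\omega_T$ is a good relation on $S_A$. Its radical lies in $\Pi$, and $\Pi$ is the orthogonal of $e\wedge V$.
\end{lem}

\begin{proof}
Smoothness follows from Lemma \ref{example}. By Lemma \ref{omegaT}(3), $\omega_T$ is general among the forms vanishing on $\Pi$. So it induces a general map $\Pi\to(\wedge^2V/\Pi)^\vee$, from a space of dimension $7$ to one of dimension $3$. It follows that $\omega_T$ has rank $6$, and that its radical $Z$ is a general $4$-dimensional subspace of $\Pi$. The map is still surjective on $e\wedge V$, so the orthogonal of $e\wedge V$ is $\Pi$.

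We claim that $\P Z\cap\Gr(2,V)$ is finite and reduced. Consider all triples $(\C e',\Pi',Z')$ with $\dim\Pi'=7$, $\dim Z'=4$ and $e'\wedge V+Z'\subset\Pi'$. They form an irreducible variety. Every $Z'$ occurs, because it contains a decomposable element $e'\wedge u$. So for a general triple, $\P Z'$ is transverse to $\Gr(2,V)$. The claim follows, since $(\C e,\Pi)$ has a dense orbit among the pairs $(\C e',\Pi')$.

Now $\P(\mc E^\vee)$ parametrizes pairs $(x,\xi)$, with $x\in S_A$ and $\xi\subset N_x$ of dimension $2$. The base scheme is the disjoint union of its fibers over the points $\xi\in\P Z\cap\Gr(2,V)$. The fiber over $\xi$ is cut out in the plane $\P(V/\xi)$ by the linear forms in the image of
\begin{equation}\label{modxi}
V\xrightarrow{\ T\ }\wedge^2V\to\wedge^2(V/\xi).
\end{equation}
It suffices to arrange that this map has rank at least $2$ for each such $\xi$.

Suppose that $\xi=\langle e,u\rangle$ with $u\in V_4$. The image of \eqref{modxi} is then that of $\on{im}\sigma$ in $\wedge^2(V_4/u)$. The wedge pairing is nondegenerate on $\Omega^-$ and zero on $u\wedge V_4$, so these spaces meet in dimension at most one. Thus for the $\sigma$ of Lemma \ref{example}, the rank is at least $2$ for every $u\in\P V_4$. The same then holds for a general $\sigma$.

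Suppose that $e\notin\xi$. Replacing $T$ by $T+t\,e\wedge(-)$ changes neither $\omega_T$ nor $\sigma$. The map $e\wedge(-):V\to\wedge^2(V/\xi)$ has rank $2$, so \eqref{modxi} has rank at least $2$ for general $t$. We have produced a good relation, and goodness is open.
\end{proof}

\subsection{The quotient}

\begin{prop}\label{four}
The space $\R_{6,4}$ is rational.
\end{prop}

\begin{proof}
Let $X$ be the variety of pairs $(T,L)$, with $T\in\mc T$ general and $L\subset\wedge^2V/Z$ Lagrangian. It has dimension $25+6=31$. By (F1), Lemma \ref{good2} and Principle \ref{principle}, there is a $G$-invariant map $X\dashrightarrow R_2/\Gamma$.

Suppose $(T,L)$ and $(T',L')$ have the same image. By Principle \ref{principle}, some $g\in GL(V)$ carries $(\on{im}T,[\omega_T],L)$ to $(\on{im}T',[\omega_{T'}],L')$. After rescaling $g$ we have $\omega_{gT}=\omega_{T'}$, so $gT-T'=c\wedge(-)$ by Lemma \ref{omegaT}(1). If $c\ne0$, then $\on{im}T'=c\wedge V$, which is not smooth. So $gT=T'$. Then $g$ preserves $\C e=\ker T$, and it preserves $\Pi$ by Lemma \ref{good2}. Thus $g\in G$.

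The image of $X$ therefore has dimension at least $31-12=19=\dim R_2$. We conclude that $\R_{6,4}\sim X/G$. We compute this quotient in three steps.

{\bf Step 1}: Write $V_4=P_1\otimes P_2$ and $CSO_4=(GL(P_1)\times GL(P_2))/\Gm$, with $\Omega^-=\det P_1\otimes\Sym^2P_2$. By \eqref{split},
\[\mc T_\sigma\cong(P_1\otimes P_2)\oplus\big(P_1\otimes\Sym^3P_2\otimes\det P_2^\vee\big).\]
The first summand has a dense orbit with stabilizer $PGL_2$. This stabilizer acts on the second summand as on $\Sym^2\C^2\oplus\Sym^4\C^2$. That action is generically free, since the stabilizer of a general quartic is a Klein four-group acting faithfully on quadratics. So $CSO_4$ acts generically freely on $\mc T_\sigma$, and the quotient is rational of dimension $5$.

{\bf Step 2}: The kernel $G_0$ of $G\to CSO_4$ consists of the maps $e\mapsto te$, $v\mapsto v+\nu(v)e$, with $t\in\Gm$ and $\nu\in V_4^\vee$. It acts by
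\[(\sigma,\tau)\mapsto(\sigma,\ t\tau+\iota_\nu\circ\sigma).\]
For general $\sigma$ the map $\nu\mapsto\iota_\nu\circ\sigma$ is injective, because $\on{im}\sigma$ contains a nondegenerate form by Lemma \ref{example}. So $G_0$ acts generically freely, and $\mc T/G_0$ is the projectivization of an equivariant bundle of rank $13-4=9$ on an open subset of $\mc T_\sigma$. Hence $G$ acts generically freely on $\mc T$, and $\mc T/G\sim\A^5\times\A^8$ by Lemma \ref{noname}.

{\bf Step 3}: The Lagrangian $\Pi/Z$ is an equivariant rational section of $X\to\mc T$. By Lemma \ref{noname}, $X/G\sim\mc T/G\times\A^6\sim\A^{19}$.
\end{proof}

\section{Parametrization III: Six or more branch points}\label{sec:many}

\subsection{Framework}
Let $J_n\to U$ be the relative Picard variety of degree $n$. It is irreducible of dimension $21$. Since $\O_C(H)=\omega_C$ has degree $10$, the $\Gamma$-variety $J_n$ depends only on $\pm n$ modulo $10$.

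Over $F=\C(J_n)^\Gamma$ we have a curve $C$ and a rational point $\eta$ of $\on{Pic}^n(C)$. Let $\beta\in\on{Br}(F)$ be the obstruction to representing $\eta$ by a line bundle. Each nonempty linear system $|\eta^a\otimes\omega_C^b|$ is a Severi--Brauer variety of class $a\beta$. Taking $a=1$ and $b\gg0$, we see that
\begin{equation}\label{index}
\on{ind}(\beta)\ \text{ divides }\ \gcd(n-5,10).
\end{equation}

Assume $n\ge3$. Then $\eta^2$ is nonspecial, and the function field of $\R_{6,2n}$ is that of the $F$-variety $|\eta^2|$, of dimension $2n-6$. By \eqref{index} and (B1),
\begin{equation}\label{system}
|\eta^2|\sim\begin{cases}\P_F^{2n-6}&\text{if }5\nmid n,\\ \Sigma\times\P^{2n-10}&\text{if }5\mid n,\end{cases}
\end{equation}
where $\Sigma$ is the Severi--Brauer fourfold of class $2\beta$.

\subsection{Divisors and matrices}

\begin{prop}\label{even}
If $n\ge4$ is even, then $\R_{6,2n}$ is rational.
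\end{prop}

\begin{proof}
Choose $d\in\{6,8,10\}$ with $d\equiv\pm n$ modulo $10$. Let $X$ be the corresponding linear system $|\eta^{\pm1}\otimes\omega_C^b|$ of degree $d$. It has dimension $d-6$ and class $\pm\beta$.

The field $F(X)$ is the field of $\Gamma$-invariant functions on the variety of pairs $(C,D)$, with $C\in U$ and $D\subset C$ effective of degree $d$. A general $D$ imposes independent conditions on $|2H|=\P^{15}$. By Lemma \ref{noname}, $F(X)$ is the function field of $(\Sym^dS)/\Gamma\times\A^{15-d}$. It is purely transcendental over $\C$, by Lemma \ref{twist}(2).

If $d=6$ or $8$, then $\beta=0$ by \eqref{index}, and $|\eta^2|\sim X\times\P^{2n-d}$. If $d=10$, then $5\beta=0$, so $\beta$ and $2\beta$ generate the same group. By (B2), $\Sigma\times\P^4\sim X\times\P^4$. Since $2n-10\ge4$, we conclude by \eqref{system}.
\end{proof}

\begin{prop}\label{pm1}
If $n\ge9$ and $n\equiv\pm1\pmod{10}$, then $\R_{6,2n}$ is rational.
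\end{prop}

\begin{proof}
Take $\mc E=P\otimes E$, as in Section \ref{sec:two}. A general $\Phi\in\Gr(4,P\otimes V)$ defines a smooth curve, by Lemmas \ref{smooth} and \ref{good1}. Lemma \ref{recover} and a dimension count give
\[J_1\sim\Gr(4,P\otimes V)/PGL(P),\]
with $\Gamma$ acting through $GL(V)$. The Grassmannian contains $\on{Hom}(P^{\oplus2},P^{\oplus3})$ as a $PGL(P)$-stable open set, so $J_1$ is rational. By Lemma \ref{twist}(1), $J_1/\Gamma\times\A^4$ is rational. We conclude by \eqref{system}.
\end{proof}

\subsection{Configurations of five quotients}
A {\sl configuration} of type $(a;b)$ is a vector space $\Lambda$ of dimension $a$, together with linear maps to five vector spaces $K_i$ of dimension $b$. By (F3), it is the same as a map
\[\rho:\Lambda\otimes E\to\bigoplus_{i=1}^5K_i\otimes\O(h_i).\]
We regard the $\O(h_i)$ as quotients of $E$. Then $\Gamma$ acts on configurations by permuting the indices.

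\begin{lem}\label{present}
Let $\mc G$ be a coherent sheaf with $\on{Ext}^\bullet(\mc G,\O)=0$ and $H^{>0}(\mc G(-h_i))=0$ for all $i$. Suppose that $\mc G$ does not surject onto $E$. Then $\mc G$ is the cokernel of an injective map $\rho$ as above, with $K_i=H^0(\mc G(-h_i))$. The configuration is unique up to isomorphism.
\end{lem}

\begin{proof}
Let $\mc C$ be the cone of the evaluation map $\bigoplus K_i\otimes\O(h_i)\to\mc G$. Then $\on{Ext}^\bullet(\O(h_i),\mc C)=0$ and $\on{Ext}^\bullet(\mc C,\O)=0$. The collection in (F3) is full, so $\mc C$ is a sum of shifts of $E$. The kernel and cokernel of the evaluation map are thus sums of copies of $E$, and the cokernel vanishes by hypothesis. Any presentation of this shape is given by the evaluation map, since $\on{Ext}^\bullet(\O(h_i),E)=0$.
\end{proof}

\begin{prop}\label{pm3}
The variety $J_3/\Gamma$ is rational. Hence $\R_{6,2n}$ is rational if $n\equiv\pm3\pmod{10}$.
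\end{prop}

\begin{proof}
The second statement follows from the first by \eqref{system}.

{\bf Step 1}: Let $(C,\eta)\in J_3$ be general, and put $M=\eta(H)$. By Serre duality, $\on{Ext}^j(M,\O)=H^{2-j}(\eta)^\vee$. This has dimension $2$ for $j=1$ and vanishes otherwise. The universal extension
\[0\to\O^{2}\to\mc G\to M\to0\]
therefore satisfies $\on{Ext}^\bullet(\mc G,\O)=0$. It is locally free, because the general line bundle $\omega_C\otimes\eta^{-1}$ of degree $7$ is globally generated. It has rank $2$ and determinant $2H$, so it does not surject onto $E$. Finally, $\mc G(-h_i)$ has the same cohomology as $M(-h_i)$, which is nonspecial of degree $7$. By Lemma \ref{present}, $\mc G$ comes from a unique configuration of type $(4;2)$.

Conversely, let $\rho$ be a fiberwise injective map of this type, with cokernel $\mc G$. Then $h^0(\mc G)=30-20=10$ and $\on{Ext}^\bullet(\mc G,\O)=0$. If a pencil of sections of $\mc G$ has smooth determinant, its cokernel is a line bundle $M$ of degree $13$, and $\mc G$ is the universal extension of $M$. These conditions on $\rho$ and on the pencil are open, and we have just seen that they can be met. So $J_3$ is birational to the quotient by $PGL(\Lambda)$ of the bundle $\Gr(2,H^0(\mc G))$ over an open subset of $\Gr(2,4)^5$.

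{\bf Step 2}: View $\Gr(2,4)$ as a quadric in $\P^5$, so that $PGL_4=PSO_6$. Five general isotropic vectors in $\C^6$ have a general Gram matrix $(g_{ij})$ with zero diagonal, and they span a nondegenerate hyperplane. By Witt's theorem, the matrix determines the vectors up to a unique element of $SO_6$. It follows that $PGL_4$ acts generically freely on $\Gr(2,4)^5$, with quotient the torus
\[\mathbb T=\Gm^{10}/\Gm^5,\qquad t\cdot(g_{ij})=(t_it_jg_{ij}).\]
The group $\Gamma$ acts faithfully on $\mathbb T$.

Let $(t,s)\in\Gm^5\times\Gm$ act on $\Gm^{10}\times\Gm$ by
\[(g_{ij},z)\mapsto(s\,t_it_j\,g_{ij},\ s^2t_1\cdots t_5\,z).\]
This action is free, with quotient $\mathbb T$. After dividing by $\Gamma$, the generic fiber is a torsor under a quasi-trivial torus, so it is rational. Hence $\mathbb T/\Gamma\times\A^6\sim\A^{11}/\Gamma$. By Lemma \ref{twist}(1), $\mathbb T/\Gamma\times\A^{10}$ is rational.

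{\bf Step 3}: The scalars in $GL(\Lambda)$ act with weight one on both $\Lambda$ and $H^0(\mc G)$. So their endomorphism algebras descend to Brauer equivalent algebras over $\C(\mathbb T)^\Gamma$, of degrees $4$ and $10$. The common index is at most $2$. By (B3), $J_3/\Gamma\sim\mathbb T/\Gamma\times\A^{16}$, which is rational.
\end{proof}

\begin{prop}\label{five}
The product $\R_{6,10}\times\P^{16}$ is rational. If $n\ge15$ and $n\equiv5\pmod{10}$, then $\R_{6,2n}$ is rational.
\end{prop}

\begin{proof}
Let $(C,\eta)\in J_5$ be general. Then $\eta$ has no cohomology, and $\eta(H-h_i)$ is nonspecial of degree $9$. Lemma \ref{present} applies to the torsion sheaf $\eta(H)$ and gives a configuration of type $(10;4)$. Having a smooth determinant is an open condition on $\rho$. So $J_5$ is birational to the space of isomorphism classes of general configurations of this type.

The space $\Lambda$ is functorial in $\eta$, and scalars act on it with weight one. So $\on{End}(\Lambda)$ descends to an $F$-algebra of degree $10$ and class $\beta$. Let $X$ be the associated form of $\Gr(2,\Lambda)$. Then $F(X)=\C(Q)^\Gamma$, where $Q$ parametrizes isomorphism classes of configurations equipped with a $2$-dimensional subspace $P'\subset\Lambda$.

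Let $D'$ be the configuration of type $(1;1)$ whose maps are the identity. Let $D''$ be the configuration of type $(4;1)$ formed by the hyperplane $\sum x_i=0$ in $\C^5$ and its five coordinates. Both are $\Gamma$-equivariant. A general $P'$ generates a copy of $D'\otimes P'$, and the quotient is a general configuration of type $(8;2)$. This quotient is $D''\otimes P''$, where $P''$ is the cokernel of $\Lambda/P'\to\bigoplus K_i/P'$, because each $K_i/P'$ maps isomorphically to $P''$. Therefore
\[Q\sim\big(\on{Ext}^1(D'',D')\otimes\on{Hom}(P'',P')\big)\big/\big(GL(P')\times GL(P'')\big).\]
We have $\on{Hom}(D'',D')=0$, so $\on{Ext}^1(D'',D')$ has dimension $20-4-5=11$. The group $\Gamma$ acts linearly on it. Normalizing one of the eleven matrices to be the identity, we see that $Q$ is the quotient of ten $2\times2$ matrices by conjugation. So $Q$ is rational, and $Q/\Gamma\times\A^4$ is rational by Lemma \ref{twist}(1).

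Over $F(X)$ the class $\beta$ has index at most $2$, so $\Sigma$ splits. Over $F(\Sigma)$ we have $2\beta=0$. The index of $\beta$ is then a power of $2$ dividing $10$, so $X$ becomes rational by (B3). Thus
\[\Sigma\times\P^{16}\sim\Sigma\times X\sim X\times\P^4,\]
and the function field of the right side is purely transcendental over $\C$. Both statements now follow from \eqref{system}, since $2n-10\ge16$ for $n\ge15$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The cases $n=1$ and $n=2$ are Propositions \ref{two} and \ref{four}. Even $n\ge4$ is Proposition \ref{even}. Odd $n\ge3$ is covered by Propositions \ref{pm1}, \ref{pm3} and \ref{five}. \qed

\end{document}
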